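\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb,bm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\dmin}{D_{\mathrm{min}}}
\newcommand{\dmind}{D_{\mathrm{min}}^{(d)}}
\newcommand{\mo}{\bm{M}}

\title{Asymptotically Optimal Stochastic Bandit\\ Based on Empirical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic bandit problem with arbitrary reward distributions on $[0,1]$. The DMED-M policy of Honda and Takemura uses the first $d$ empirical moments of the arms, and in general it reaches the theoretical bound of Burnetas and Katehakis only in the limit $d\to\infty$. They asked whether its regret bound is the best for policies based on empirical moments. We show that it is not: the theoretical bound is attained already with $d=1$. For three or more arms, our policy is a deterministic function of the current pull counts and empirical means. For two arms it uses one extra bit, and we prove that this bit is necessary for every $d$. We also give a regularity condition under which the answer is positive. DMED-M is optimal among all policies that stay consistent when the rewards are altered so that the first $d$ moments of $t$ samples change by $\lo(1/t)$.
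\end{abstract}

\section{Introduction}
In the multiarmed bandit problem a player divides a sequence of rounds between learning about several arms and pulling the one that looks best. We work in the stochastic setting of \cite{lai}. Each of $K\ge2$ arms has an unknown reward distribution $F_i$ in the family $\mf$ of all distributions on $[0,1]$. Its mean is $\mu_i$, and arm $i$ is suboptimal if $\mu_i<\mu^*\equiv\max_j\mu_j$. The regret is determined by the numbers $T_i(n)$ of pulls of the suboptimal arms in $n$ rounds.

Burnetas and Katehakis \cite{burnetas} showed that no consistent policy can improve on the coefficient in
\begin{equation}
\limsup_{n\to\infty}\frac{\E[T_i(n)]}{\log n}\le\frac{1}{\dmin(F_i,\mu^*)},\qquad
\dmin(F,\mu)\equiv\min_{G\in\mf:\,\E_G[X]\ge\mu}D(F\Vert G), \label{opt}
\end{equation}
where $D$ is the Kullback--Leibler divergence. The bound \eqref{opt} is attained by DMED \cite{dmed}, IMED \cite{imed}, empirical KL-UCB \cite{klucb,switch} and nonparametric Thompson sampling \cite{npts}, all of which store the empirical distributions. Policies such as kl-UCB \cite{klucb} and UCB-V \cite{ucbv} store one or two moments, and their bounds have larger coefficients.

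Honda and Takemura \cite{moments} connected these two kinds of policies. Their DMED-M policy uses the first $d$ empirical moments and satisfies
\begin{equation}
\limsup_{n\to\infty}\frac{\E[T_i(n)]}{\log n}\le\frac{1}{\dmind(\mo(F_i),\mu^*)}. \label{dmedm}
\end{equation}
Here $\mo(F)$ is the vector of the first $d$ moments of $F$, and $\dmind(\mo,\mu)$ is the infimum of $\dmin(F,\mu)$ over all $F$ with $\mo(F)=\mo$. For $\mu^*<1$, their Theorem 3 shows that \eqref{dmedm} is strictly weaker than \eqref{opt} unless $F_i$ is one particular discrete distribution determined by its moments. They left open whether \eqref{dmedm} is the best bound for policies that use only empirical moments, and suggested that this might hold under regularity conditions.

Later work reduced the cost of attaining \eqref{opt} by keeping other statistics. The closest to ours is that of Baudry et al.\ \cite{fast}. Their OMED and OIMED policies track $\dmin$ with online portfolio algorithms, and are analyzed under an assumption on the portfolio regret. Ramdas \cite{ramdas} recently gave a general construction of optimal policies from pairwise sequential tests. These policies carry test statistics from round to round, so they do not answer the question on moments.

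In this paper we answer it with three results.
\begin{enumerate}
\item The optimal bound \eqref{opt} is attained, for all reward distributions, by a policy that sees only the current pull counts and empirical \emph{means}. For $K\ge3$ it has no other memory. For $K=2$ it has one extra bit, which is less than the lists of arms kept by DMED-M (Theorem~\ref{thm_main}).
\item For $K=2$ the bit cannot be removed, even if the policy is randomized and sees any fixed number of moments (Theorem~\ref{thm_two}).
\item The bound \eqref{dmedm} is the best possible among policies that stay consistent under small errors in the moments. DMED-M is such a policy (Theorem~\ref{thm_stable}).
\end{enumerate}

The idea of the first result is that pulls of the best arm cost nothing, so its pull count can serve as a clock. By waiting for a suitable value of the clock before each pull of another arm, the policy writes that arm's recent rewards into the clock, much as in arithmetic coding. There is room for almost $\log n$ rewards, and a test that uses about $\sqrt{\log n}$ fresh rewards at a time is enough for \eqref{opt}. That a clock strengthens a player with finite memory was observed by Cover \cite{cover}.

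Sect.~\ref{sec_pre} fixes the notation. We present the policies in Sect.~\ref{sec_policy} and the lower bounds in Sect.~\ref{sec_lower}. Sect.~\ref{sec_proofs} contains the proofs, and Sect.~\ref{sec_concl} states what remains open.

\section{Preliminaries}\label{sec_pre}
An instance is $\bm F=(F_1,\dots,F_K)\in\mf^K$. The $t$-th reward of arm $i$ is $X_{i,t}$. The sum, mean and empirical distribution of its first $t$ rewards are $S_{i,t}$, $\hat\mu_{i,t}$ and $\hat F_{i,t}$. In describing a policy we write $T_i$, $S_i$ and $\hat\mu_i$ for the current count, sum and mean. The \emph{current best} arm is the one with the largest $\hat\mu_i$, with ties going to the smallest index.

A policy is \emph{consistent} if $\E_{\bm F}[T_i(n)]=\so(n^\alpha)$ for every instance, every suboptimal arm $i$ and every $\alpha>0$. We put $1/\infty=0$ and $\phi(x)\equiv(x,\dots,x^d)$, so that $\mo(F)=\E_F[\phi(X)]$.

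\begin{definition}
A policy is $d$-memoryless if the conditional distribution of its next arm, given the past, is a measurable function of the current counts and the current first $d$ empirical moments of the arms. A policy with one extra bit may also read and rewrite one stored bit at each round.
\end{definition}
A memoryless policy knows the round number, since it is the sum of the counts.

\begin{proposition}[{\cite[Theorems 5, 7 and 8]{dmed}}]\label{prop_dual}
For $\mu<1$, the function $\dmin(F,\mu)$ is continuous in $F$ under weak convergence, and
\[
\dmin(F,\mu)=\max_{0\le\lambda\le1}\E_F\left[\log\left(1-\lambda+\lambda\,\frac{1-X}{1-\mu}\right)\right].
\]
If $\E_F[X]<1$ then $\dmin(F,1)=\infty$.
\end{proposition}

We also recall DMED-M \cite{moments}. After one pull of each arm it works in sweeps. In each sweep the arms on a list are pulled once each, and the first list contains all arms. After each round $n$ of a sweep, every arm $j$ that is not still waiting in this sweep is put on the next list if the event
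\[
J_j(n)\equiv\left\{T_j\,\dmind\Big(\mo(\hat F_{j,T_j}),\max_l\hat\mu_l\Big)\le\log n-\log T_j\right\}
\]
occurs.

\section{BE and BE-M Policies}\label{sec_policy}
We first introduce the BE (Betting in Epochs) policy, which has a few working variables. We then remove these variables to obtain BE-M, which is computed from the \underline{m}eans. For $k\ge2$ put
\[
n_k\equiv\lceil e^{k^2}\rceil,\quad a_k\equiv2k+\sqrt k,\quad q_k\equiv\lceil k^{1/4}\rceil,\quad B_k\equiv\lceil k^{3/2}\rceil .
\]
Note that $k^5\le n_k$.

\subsection{BE Policy}
In epoch $k$ one arm $\ell$ is the leader, and the other arms are tested against it. Write $q=q_k$. A \emph{word} is a sequence of integers $w=(t;c_0,\dots,c_r)$ with $r\ge0$. If the test of arm $i$ starts when $T_i=t$, its \emph{true words} are
\[
w_r\equiv\big(t;\lfloor qS_{i,t}\rfloor,\dots,\lfloor qS_{i,t+r}\rfloor\big),\qquad r=0,1,\dots
\]
For any word, let $y_s$ be the point of $[0,1]$ nearest to $(c_s-c_{s-1}+1)/q$. For a true word this gives
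\begin{equation}
X_{i,t+s}\le y_s\le X_{i,t+s}+2/q. \label{round}
\end{equation}

Given a \emph{level} $\theta\le1-1/q$, put $z_s\equiv(1-y_s)/(1-\theta)\in[0,q]$ and $\lambda_1\equiv0$, and define
\[
W_r(\theta)\equiv\prod_{s=1}^r\big(1+\lambda_s(z_s-1)\big),\qquad
\lambda_{s+1}\equiv\Pi\left(\lambda_s+\frac{1}{q^3}\cdot\frac{z_s-1}{1+\lambda_s(z_s-1)}\right),
\]
where $\Pi$ is the projection onto $[0,1-1/q]$. This is a test by betting (see \cite{betting}), with stakes chosen by online gradient ascent \cite{zinkevich}. A word is \emph{rejecting} if $r\le B_k$ and $\log W_r(\theta)\ge a_k$ at the current level
\[
\theta=(\lfloor q\hat\mu_\ell\rfloor-1)/q .
\]
The level takes at most $q+1$ values and satisfies $\hat\mu_\ell-2/q\le\theta\le\hat\mu_\ell-1/q$.

\begin{quote}
{\bf [BE Policy]}

{\bf Parameter.} Integer $k_0\ge2$.

{\bf Initialization.} Pull each arm once. Then pull the current best arm until the largest count is $n_{k_0}$.

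{\bf Loop.} For epoch $k=k_0,k_0+1,\dots$,
\begin{itemize}
\item[1.] Pull the current best arm until some arm $\ell$ has $T_\ell=n_k+1$. This arm is the leader.
\item[2.] Test each $i\ne\ell$ in ascending order: set $t:=T_i$, and pull arm $i$ as long as $T_i<k^5$ and the true word $w_{T_i-t}$ is not rejecting.
\item[3.] Pull arm $\ell$ until $T_\ell=n_{k+1}$.
\end{itemize}
\end{quote}
We say that arm $i$ is \emph{rejected} if its test ends with $T_i<k^5$. The use of the most pulled arm as a leader is familiar from \cite{chan}. A polylogarithmic cap on the pulls of an unrejected arm also appears in \cite{ramdas}. What matters for us is that BE keeps nothing from a finished test.

The level is constant during a test, so $W_r(\theta)$ can be updated recursively. Hence BE stores $2K+\lo(1)$ numbers and uses $\lo(K)$ elementary operations per round, independently of $n$.

\subsection{BE-M Policy}
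Let $\mathcal W_k$ be the set of words with
\[
t\ge1,\qquad r\le B_k,\qquad t+r<k^5,\qquad 0\le c_0,\dots,c_r\le q_kk^5 .
\]
We order $\mathcal W_k$ by \emph{decreasing} $t$. For equal $t$ we use the lexicographic order of $(c_0,\dots,c_r)$, in which a word precedes its extensions. A word \emph{matches} arm $i$ if $T_i=t+r$ and $\lfloor q_kS_i\rfloor=c_r$.

Starting at the integer $n_k+2K$, we lay out $K-1$ consecutive \emph{windows} of $|\mathcal W_k|+2$ integers each. They are assigned to the arms $i\ne\ell$ in ascending order. A window consists of a first position, then one position for each word in the above order, and then a last position. Since $\log|\mathcal W_k|=\lo(k^{3/2}\log k)$, we can fix $k_0=k_0(K)$ so that the windows lie below $n_{k+1}$ for all $k\ge k_0$.

In the window of arm $i$ the policy uses a flag $b\in\{0,1\}$.
\begin{itemize}
\item If $K\ge3$, let $j$ be the smallest index other than $i$ and $\ell$. Then $b$ is the parity of $T_j$, and to \emph{switch} means to pull arm $j$.
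\item If $K=2$, then $b$ is the extra bit, and to \emph{switch} means to flip $b$ and pull arm $\ell$.
\end{itemize}

\begin{quote}
{\bf [BE-M Policy]}

{\bf Rule.} If some arm has not been pulled, pull the first such arm. Otherwise let $N\equiv\max_jT_j$.
\begin{itemize}
\item[1.] If $N\le n_{k_0}$ or $N=n_k$ for some $k$, pull the current best arm.
\item[2.] Otherwise define $k$ by $n_k<N<n_{k+1}$, and let $\ell$ be the first arm with $T_\ell=N$. If $N$ is in the window of arm $i$, do the following.
\begin{itemize}
\item[2.1.] At the first position, switch if $b=1$.
\item[2.2.] At the position of a word $w$, if $b=0$ and $w$ matches arm $i$, switch if $w$ is rejecting and pull arm $i$ if it is not.
\item[2.3.] At the last position, pull arm $i$ if $b=0$ and $T_i<k^5$.
\end{itemize}
\item[3.] In all remaining cases pull arm $\ell$.
\end{itemize}
\end{quote}
BE-M does not hide data in remote digits of real numbers. It uses the means only to find the current best arm and to compute $\lfloor q_kS_i\rfloor$ and $\lfloor q_k\hat\mu_\ell\rfloor$. Our main result is the following.

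\begin{theorem}\label{thm_main}
BE-M is a deterministic $1$-memoryless policy for $K\ge3$, and a deterministic $1$-memoryless policy with one extra bit for $K=2$. Under BE and under BE-M, every $\bm F\in\mf^K$ and every suboptimal arm $i$ satisfy
\[
\limsup_{n\to\infty}\frac{\E_{\bm F}[T_i(n)]}{\log n}\le\frac1{\dmin(F_i,\mu^*)} .
\]
\end{theorem}
The optimal arm need not be unique, and $\mu^*=1$ is allowed.

\section{Limits of Policies Based on Empirical Moments}\label{sec_lower}
We first show that the exception for two arms in Theorem~\ref{thm_main} cannot be avoided.

\begin{theorem}\label{thm_two}
Let $K=2$ and $d\ge1$. Suppose that the support of $F_2$ is $\{j/(2d+2):j=0,\dots,2d+2\}$ and that $\mu_2<\mu_1<1$. Then there is $\gamma\in(0,\dmin(F_2,\mu_1))$ such that every consistent $d$-memoryless policy, randomized or not, satisfies
\[
\liminf_{n\to\infty}\frac{\E_{\bm F}[T_2(n)]}{\log n}\ge\frac1{\dmin(F_2,\mu_1)-\gamma} .
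\]
\end{theorem}
Thus, for each $d\ge1$, a $d$-memoryless policy satisfying \eqref{opt} on all instances exists if and only if $K\ge3$. The obstruction is planar. With two arms the counts trace a monotone path in the plane, and two runs with the same power sums cannot cross.

BE-M learns about single rewards from changes of order $1/t$ in the mean of $t$ rewards. Our regularity condition says that a policy does not depend on changes of this size.

\begin{definition}
A $d$-perturbation replaces each reward $X_{i,t}$ by a value $\tilde X_{i,t}\in[0,1]$, computed from $X_{i,1},\dots,X_{i,t}$ and independent random numbers, so that for some constant $\beta$
\[
\Big\Vert\frac1t\sum_{s=1}^t\phi(\tilde X_{i,s})-\frac1t\sum_{s=1}^t\phi(X_{i,s})\Big\Vert\le\frac\beta t\qquad\mbox{for all $i$ and $t$.}
\]
A policy is $d$-stable if, for every $d$-perturbation, it is consistent when it is shown $\tilde X_{i,t}$ in place of $X_{i,t}$.
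\end{definition}
Here optimality of an arm refers to the true distributions. The policy may use unlimited memory. Unlike a corruption with a finite budget \cite{corruption}, a perturbation may change every reward.

\begin{theorem}\label{thm_stable}
Let $K\ge2$, $d\ge1$ and $\bm F\in\mf^K$, and let $i$ be a suboptimal arm.
\begin{itemize}
\item[\rm(i)] Every $d$-stable policy satisfies, on unperturbed rewards,
\[
\liminf_{n\to\infty}\frac{\E_{\bm F}[T_i(n)]}{\log n}\ge\frac1{\dmind(\mo(F_i),\mu^*)} .
\]
\item[\rm(ii)] DMED-M satisfies \eqref{dmedm} under every $d$-perturbation. In particular it is $d$-stable.
\end{itemize}
\end{theorem}
So DMED-M is asymptotically optimal among $d$-stable policies. Part (ii) also extends the regret bound of \cite{moments} to instances with several optimal arms.

\section{Proofs}\label{sec_proofs}
\subsection{A Proof of Theorem \ref{thm_main}}
The first assertion is clear from the definition of BE-M. We prove the bound for a class of runs that covers both policies.

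An \emph{interrupted run} of BE may insert extra pulls in Step 2, chosen according to the past, subject to the following conditions.
\begin{itemize}
\item No extra pull goes to the arm under test.
\item At most $2K$ extra pulls per epoch go to arms other than $\ell$.
\item Arm $\ell$ remains the most pulled arm, and $T_\ell\le n_{k+1}$.
\end{itemize}
Each true word is checked at the level that is current at the time of the check.

\begin{lemma}
Every run of BE-M is an interrupted run of BE.
\end{lemma}
\begin{proof}
The initialization and Step 1 are the same in the two policies. After Step 1 all arms other than $\ell$ have counts at most $n_k$. Test pulls do not take a count above $k^5\le n_k$, and there are at most two switches per window. So these counts stay at most $n_k+2(K-1)$. Since the windows start at $n_k+2K$, arm $\ell$ is the only arm with count $N$ until the epoch ends.

Consider the window of arm $i$. After its first position we have $b=0$. Let $t$ be the count of arm $i$ at that time. If $t\ge k^5$, then no word matches and arm $i$ is not pulled, as in BE.

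Let $t<k^5$. A word before $w_0$ has either a larger first entry, or first entry $t$ and a smaller $c_0$. In neither case does it match. Hence the first match is at $w_0$.

Suppose that arm $i$ is pulled at $w_r$ and that $w_{r+1}\in\mathcal W_k$. Now $T_i=t+r+1$, so $w_r$ no longer matches. A word strictly between $w_r$ and $w_{r+1}$ extends $w_r$, and its entry $c_{r+1}$ is smaller than that of $w_{r+1}$. Such a word does not match either. Hence the next match is at $w_{r+1}$.

Thus Rule 2.2 checks $w_0,w_1,\dots$ in turn. If one of them is rejecting, then $b$ becomes $1$ and arm $i$ is not pulled again in this window. Otherwise $T_i$ reaches $\min\{k^5,t+B_k+1\}$. No later word matches this count, because its first entry is at most $t$. Rule 2.3 then raises $T_i$ to $k^5$, as BE does. \qed
\end{proof}

The next lemma collects two standard facts on the test.
\begin{lemma}\label{lem_test}
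Fix a level $\theta$ and consider the true words of a test of arm $i$.
\begin{itemize}
\item[\rm(i)] If $\theta\le\mu_i$, then, given the history at the start of the test, the probability that $\log W_r(\theta)\ge a_k$ for some $r$ is at most $e^{-a_k}$.
\item[\rm(ii)] For all $r$ and $\lambda\in[0,1-1/q]$,
\[
\log W_r(\theta)\ge\sum_{s=1}^r\log(1-\lambda+\lambda z_s)-\frac{q^3}2-\frac r{2q} .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{round}, the conditional mean of $z_s$ is at most $1$. So $W_r(\theta)$ is a nonnegative supermartingale with $W_0(\theta)=1$, and Ville's inequality applies.

(ii) The function $f_s(\lambda)=\log(1-\lambda+\lambda z_s)$ is concave, and $|f_s'|\le q$ on $[0,1-1/q]$. Since $\Pi$ is a contraction,
\[
f_s(\lambda)-f_s(\lambda_s)\le f_s'(\lambda_s)(\lambda-\lambda_s)\le\frac{q^3}2\big((\lambda_s-\lambda)^2-(\lambda_{s+1}-\lambda)^2\big)+\frac1{2q} .
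\]
Summing over $s$ gives the claim. \qed
\end{proof}

Fix an interrupted run. Let arm $1$ be optimal, and let $2\ep$ be the smallest positive gap $\mu^*-\mu_j$. Define the events
\begin{align*}
A_k&\equiv\{|\hat\mu_{j,t}-\mu_j|\le1/q_k\mbox{ for all arms $j$ and all }t\ge n_k\},\\
E_k&\equiv\{\hat\mu_1\le\mu^*-\ep\mbox{ just before some pull in Step 1 of epoch }k\}.
\end{align*}
Hoeffding's inequality gives $\Pr[A_k^c]=\lo(e^{-\sqrt{n_k}})$. On $A_k$, every level used in epoch $k$ satisfies
\begin{equation}
\mu_\ell-3/q_k\le\theta\le\mu_\ell. \label{level}
\end{equation}

\begin{lemma}\label{lem_bad}
$\sum_k n_{k+1}\Pr[E_k\cup A_k^c]<\infty$.
\end{lemma}
\begin{proof}
Let $k$ be large and put $h=\lceil\sqrt k\rceil$. Let $R_j$ be the event that arm $1$ is rejected in epoch $j$ at a level $\theta\le\mu^*$. Apply Lemma~\ref{lem_test}(i) to each possible level. Given the earlier epochs, $R_j$ then has probability at most $(q_j+1)e^{-a_j}$. Therefore
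\[
\Pr\Big[\bigcap_{j=h}^{k-1}R_j\Big]\le\prod_{j=h}^{k-1}(q_j+1)e^{-a_j}
=\exp\Big(-k^2-\tfrac23k^{3/2}+\lo(k\log k)\Big).
\]

Suppose that $E_k$ occurs. Then either $\hat\mu_{1,t}\le\mu^*-\ep$ for some $t\ge h^5$, or $T_1<h^5$ at the start of epoch $k$. The first event has probability $\lo(\exp(-2\ep^2k^{5/2}))$.

In the second case, $T_1<j^5\le n_j$ at the end of each epoch $j\in[h,k-1]$. So arm $1$ was not the leader of that epoch and was rejected in it. By \eqref{level}, $R_j$ occurs unless $A_j^c$ does. Moreover $\sum_{j\ge h}\Pr[A_j^c]=\lo(\exp(-e^{k/2}))$.

Altogether $\Pr[E_k\cup A_k^c]\le\exp(-k^2-k^{3/2}/2)$ for large $k$. The claim follows from $n_{k+1}\le2e^{(k+1)^2}$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm_main}]
Fix $0<\rho<\dmin(F_i,\mu^*)$. There are $\lambda\in[0,1)$ and $\delta>0$ such that the bounded function
\[
u(x)\equiv\log\left(1-\lambda+\lambda\,\frac{\max\{1-x-\delta,0\}}{1-\mu^*+\delta}\right)
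\]
satisfies $\E_{F_i}[u(X)]>\rho$. Indeed, if $\mu^*<1$, Prop.~\ref{prop_dual} and concavity in $\lambda$ give a suitable $\lambda<1$ for $\delta=0$, and we use monotone convergence as $\delta\downarrow0$. If $\mu^*=1$, we take $\lambda=1/2$, and then $\E_{F_i}[u(X)]\to\infty$ as $\delta\downarrow0$.

Arm $i$ is pulled at most $n_{k+1}$ times in epoch $k$. So the initialization and any fixed number of epochs contribute $\lo(1)$ pulls. By Lemma~\ref{lem_bad}, the epochs in which $E_k\cup A_k^c$ occurs contribute $\lo(1)$ in expectation. It remains to count the pulls on $A_k\cap E_k^c$ for large $k$.

A pull of arm $i$ in Step 1 requires $\hat\mu_i\ge\hat\mu_1>\mu^*-\ep\ge\mu_i+\ep$. The expected number of such pulls over all epochs is at most $\sum_te^{-2t\ep^2}=\lo(1)$.

Just before the last pull of Step 1, arm $\ell$ has count $n_k$ and is the current best. Hence $\mu_\ell+1/q_k>\mu^*-\ep$. For large $k$ the leader is therefore optimal, and arm $i$ is not pulled in Step 3.

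Now consider the test of arm $i$, started at count $t$, and put $r_k=\lceil a_k/\rho\rceil$. For large $k$ we have $r_k\le B_k$, $3/q_k\le\delta$ and $\lambda\le1-1/q_k$. By \eqref{round}, \eqref{level} and Lemma~\ref{lem_test}(ii), every level that can be used satisfies
\[
\log W_{r_k}(\theta)\ge\sum_{s=1}^{r_k}u(X_{i,t+s})-\frac{q_k^3}2-\frac{r_k}{2q_k} .
\]
The last two terms are $\so(r_k)$, and $a_k\le\rho r_k$. By Hoeffding's inequality, the right-hand side is less than $a_k$ with probability at most $e^{-ck}$, for some $c>0$ independent of $k$. Outside this event the test takes at most $r_k$ pulls, and it never takes more than $k^5$. So Step 2 contributes at most $r_k+k^5e^{-ck}+2K$ in expectation.

An epoch $k$ that has begun by round $n$ satisfies $n_k\le n$, and so $k\le\sqrt{\log n}$. Therefore
\[
\E_{\bm F}[T_i(n)]\le\sum_{k\le\sqrt{\log n}}(r_k+2K)+\lo(1)=\frac{\log n}\rho+\lo\big((\log n)^{3/4}\big).
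\]
Letting $\rho\uparrow\dmin(F_i,\mu^*)$ completes the proof. \qed
\end{proof}

\subsection{A Proof of Theorem \ref{thm_two}}
Both lower bounds use the following form of the change of measure argument of \cite{explore}. We apply it with a measure $Q$ under which the rewards need not be independent.

\begin{lemma}\label{lem_change}
Let $P$ and $Q$ be two laws of a run. Assume that $\E_Q[T_i(n)]=\so(n)$, and that $\E_P[n-T_i(n)]=\so(n^\alpha)$ for all $\alpha>0$. Let $D_n$ be the divergence $D(Q\Vert P)$ on a $\sigma$-field for which $T_i(n)$ is measurable. Then $\liminf_n D_n/\log n\ge1$.
\end{lemma}
\begin{proof}
Let $A=\{T_i(n)\le n/2\}$. Markov's inequality gives $Q(A)\to1$ and $P(A)=\so(n^{\alpha-1})$. By data processing, $D_n\ge Q(A)\log(1/P(A))-\log2$. \qed
\end{proof}

Write $F=F_2$, $\mu=\mu_1$ and $D^*=\dmin(F,\mu)$. Since $\mu_2<\mu$ and $F$ has an atom at $1$, the maximum in Prop.~\ref{prop_dual} is attained at some $\lambda\in(0,1)$. Put
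\[
g(x)\equiv\log\left(1-\lambda+\lambda\,\frac{1-x}{1-\mu}\right),\qquad G_0(\{x\})\equiv e^{-g(x)}F(\{x\}).
\]
The first order condition in $\lambda$ shows that $G_0$ is a probability distribution with mean $\mu$. Also $D(F\Vert G_0)=D^*$. All derivatives of $g$ of order at least one are negative on $[0,1]$.

For a finite sequence $x=(x_1,\dots,x_t)$ of support points of $F$, put $g(x)=\sum_sg(x_s)$. We write $x\sim x'$ if the two sequences have the same length and the same first $d$ power sums. Concatenation is written as a product.

Fix a $d$-memoryless policy. The counts $(T_1,T_2)$ visit each lattice point at most once. So we may realize the randomization by independent uniform variables attached to the lattice points. Let $\omega$ consist of these variables and all rewards of arm $1$.

Given $\omega$, let $N(x)\in\{0,1,\dots,\infty\}$ be the number of pulls of arm $1$ before the $(t+1)$-th pull of arm $2$, when the first rewards of arm $2$ are $x=(x_1,\dots,x_t)$. Then
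\begin{equation}
T_2(n)\le t\iff N(x)+t\ge n. \label{count}
\end{equation}
For a single reward $a$, the number $N(xa)$ is the first value of $T_1$, starting from $N(x)$, at which the policy chooses arm $2$. The set of values at which it does so depends only on $\omega$ and on the class of $xa$ under $\sim$. Consequently
\begin{equation}
xa\sim x'a'\ \mbox{ and }\ N(x)\le N(x')\quad\Longrightarrow\quad N(xa)\le N(x'a'). \label{planar}
\end{equation}

The next lemma shows that $N$ cannot rank equivalent sequences in the same order as $g$.
\begin{lemma}\label{lem_swap}
Let $L=2^d$ and $p=L^2+L+1$. For every $\omega$ and $x$ there are sequences $w\sim w'$ of length $p$ such that $g(w)>g(w')$ and $N(xw)\le N(xw')$.
\end{lemma}
\begin{proof}
Let $\nabla_sf(y)=f(y+s)-f(y)$ and $h=1/(2d+2)$. Collecting the positive and the negative terms of a finite difference, we write for all functions $f$
\[
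-\nabla_{2h}^{d+1}f(0)=\sum_{j=1}^L\big(f(u_j)-f(u_j')\big),\qquad
-\nabla_{h}^{d+1}f(0)=\sum_{j=1}^L\big(f(v_j)-f(v_j')\big).
\]
All these points are in the support of $F$. Both differences vanish for polynomials of degree at most $d$, so $u\sim u'$ and $v\sim v'$.

Put $\Delta=g(u)-g(u')$ and $\delta=g(v)-g(v')$. The function $\psi=-\nabla_h^{d+1}g$ is positive and increasing, because $g^{(d+1)}$ and $g^{(d+2)}$ are negative. Hence $\delta=\psi(0)>0$. Since $\nabla_{2h}f(y)=\nabla_hf(y)+\nabla_hf(y+h)$,
\[
\Delta=\sum_{j=0}^{d+1}\binom{d+1}{j}\psi(jh)\ge2L\delta .
\]

Suppose that the lemma fails. Then, for sequences of length $p$, the relations $w\sim w'$ and $g(w)>g(w')$ imply $N(xw)>N(xw')$. For $j=0,\dots,L$ consider the sequences of length $p-1$
\[
z_j\equiv(u_1,\dots,u_j,u'_{j+1},\dots,u'_L)\,v^{L-j}\,(v')^{j}.
\]
Up to the order of their entries, $z_{j-1}u_j$ and $z_ju_j'$ differ only in that one copy of $v$ is replaced by $v'$. So they are equivalent, and $g(z_{j-1}u_j)-g(z_ju'_j)=\delta>0$. Thus $N(xz_{j-1}u_j)>N(xz_ju'_j)$, and \eqref{planar} gives $N(xz_{j-1})>N(xz_j)$. It follows that $N(xz_0)>N(xz_L)$.

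On the other hand, $z_L\sim z_0$ and $g(z_L)-g(z_0)=\Delta-L\delta>0$. Appending the same reward to both and using \eqref{planar} again, we get $N(xz_L)>N(xz_0)$. This is a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm_two}]
For sequences $w,w'$ of length $p$ with $g(w)>g(w')$, let $Q_{w,w'}$ be obtained from the product measure $F^p$ by moving mass $\eta$ from $w$ to $w'$. At $\eta=0$, the divergence $D(Q_{w,w'}\Vert G_0^p)$ equals $pD^*$, and its derivative in $\eta$ is $g(w')-g(w)<0$. There are finitely many such pairs. So we can choose $\eta>0$ and $\gamma\in(0,D^*)$ such that
\begin{equation}
D(Q_{w,w'}\Vert G^p)<p(D^*-\gamma) \label{block}
\end{equation}
holds for all of them with $G=G_0$. By continuity, \eqref{block} also holds for a mixture $G$ of $G_0$ with a small mass at $1$. This $G$ has mean larger than $\mu$. Let $P$ be the law of the run on the instance $(F_1,G)$.

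To define $Q$, draw the rewards of arm $2$ from $F$ in blocks of length $p$, and modify the blocks one at a time. Given $\omega$ and the modified past $x$, take the first pair $(w,w')$ from Lemma~\ref{lem_swap} in a fixed enumeration. If the next block is $w$, replace it by $w'$ with probability $\eta/F^p(\{w\})$. The modified block then has conditional law $Q_{w,w'}$. Let $Q$ be the law of the run with the modified rewards.

At the end of each block, the modified and the original sequences are equivalent. Moreover, $N$ is at least as large for the modified sequence. This follows by induction: appending the original block to both sequences preserves the inequality by \eqref{planar}, and replacing $w$ by $w'$ does not decrease $N$.

By \eqref{count}, the modification does not increase $\tau\equiv\lceil T_2(n)/p\rceil$. Hence
\[
\E_Q[T_2(n)]\le p\,\E_Q[\tau]\le\E_{\bm F}[T_2(n)]+p=\so(n).
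\]
Also by \eqref{count}, $\tau$ is a bounded stopping time for the filtration generated by $\omega$ and the successive blocks. The chain rule and \eqref{block} bound the divergence up to $\tau$ by
\[
D_n\le p(D^*-\gamma)\E_Q[\tau]\le(D^*-\gamma)\big(\E_{\bm F}[T_2(n)]+p\big).
\]
Arm $2$ is the only optimal arm under $P$, so Lemma~\ref{lem_change} gives the theorem. \qed
\end{proof}

\subsection{A Proof of Theorem \ref{thm_stable}}
For part (i) we construct a perturbation that disguises a distribution $H$ as any other distribution with the same first $d$ moments, except in a small fraction of the pulls.

\begin{proof}[of Theorem \ref{thm_stable}(i)]
The bound is trivial for $\mu^*=1$, so let $\mu^*<1$. Write $F=F_i$ and $D^*=\dmind(\mo(F),\mu^*)$, and fix $\ep>0$. Choose $H$ with $\mo(H)=\mo(F)$, and $G_0$ with mean at least $\mu^*$, such that $D(H\Vert G_0)<D^*+\ep$.

Let $G_1$ be a mixture of $H$, $F$ and the point mass at $1$, with positive weights and with mean larger than $\mu^*$. Put $G=(1-\eta)G_0+\eta G_1$. For small $\eta>0$ we have
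\[
\E_G[X]>\mu^*,\qquad D(H\Vert G)<D^*+\ep,\qquad H+F\le CG
\]
for some constant $C>1$.

Let $U\sim H$ and $Y\sim F$ be independent, and put $\xi=\phi(U)-\phi(Y)$. Then $\E[\xi]=0$ and $\Vert\xi\Vert^2\le d$. Let $V$ be the linear span of the support of $\xi$. For a unit vector $v\in V$, the variable $\langle v,\xi\rangle$ has mean zero and is not almost surely zero. By compactness there is $\kappa>0$ such that
\[
\E[\min\{\langle z,\xi\rangle,0\}]\le-\kappa\Vert z\Vert\qquad\mbox{for all }z\in V.
\]

Fix $R>0$. Call a pair $(x,y)$ \emph{forbidden} at $z\in\mathbb R^d$ if $\Vert z\Vert\ge R$ and $\Vert z+\phi(x)-\phi(y)\Vert>\Vert z\Vert$. Let $\Gamma_z$ be the law of the pair that equals $(Y,Y)$ if $(U,Y)$ is forbidden at $z$, and equals $(U,Y)$ otherwise. Its second marginal is $F$. Its first marginal $H_z$ equals $H$ if $\Vert z\Vert<R$. For every $z$ we have $H_z\le H+F$, and so $D(H_z\Vert G)\le\log C$.

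We perturb only arm $i$, whose index we drop from the rewards. Put
\[
Z_t\equiv\sum_{s=1}^t\big(\phi(X_s)-\phi(\tilde X_s)\big).
\]
Given $Z_{t-1}=z$ and $X_t=x$, draw $\tilde X_t$ from the conditional distribution of the second coordinate of $\Gamma_z$ given that the first is $x$. We use a version that is measurable in $(z,x)$. If the resulting pair is forbidden, which is a null event under $\Gamma_z$, put $\tilde X_t=x$ instead. Then $\Vert Z_t\Vert\le R+\sqrt d$ for all $t$ and all input sequences. So this is a $d$-perturbation.

Let $P$ be the law of the perturbed run when $F_i$ is replaced by $G$. By stability, $\E_P[n-T_i(n)]=\so(n^\alpha)$ for all $\alpha>0$. Let $Q$ be defined in the same way, except that $X_t$ is drawn from $H_{Z_{t-1}}$. Under $Q$, the pair $(X_t,\tilde X_t)$ has conditional law $\Gamma_{Z_{t-1}}$. So the displayed rewards $\tilde X_t$ are independent with distribution $F$, and
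\[
\E_Q[T_i(n)]=\E_{\bm F}[T_i(n)]=\so(n).
\]

Under $Q$ we have $Z_t\in V$ almost surely. Given $Z_{t-1}=z$, the expected increase of $\Vert Z_t\Vert^2$ is $\E[\Vert\xi\Vert^2]\le d$ if $\Vert z\Vert<R$. Otherwise it is
\[
\E\big[\min\{2\langle z,\xi\rangle+\Vert\xi\Vert^2,0\}\big]\le d-2R\kappa .
\]
Consider the filtration generated by the rewards of the other arms, the random numbers of the policy, and the successive pairs $(X_t,\tilde X_t)$. For this filtration $\tau\equiv T_i(n)$ is a bounded stopping time. Optional stopping and $\Vert Z_\tau\Vert^2\ge0$ give
\[
\E_Q\big[\#\{t\le\tau:\Vert Z_{t-1}\Vert\ge R\}\big]\le\frac d{2R\kappa}\,\E_Q[\tau].
\]
The conditional law of $\tilde X_t$ given $X_t$ and the past is the same under $P$ and $Q$. By the chain rule, the divergence up to $\tau$ is therefore
\[
D_n=\E_Q\Big[\sum_{t\le\tau}D(H_{Z_{t-1}}\Vert G)\Big]\le\Big(D^*+\ep+\frac{d\log C}{2R\kappa}\Big)\E_{\bm F}[T_i(n)].
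\]
Apply Lemma~\ref{lem_change}, and then let $R\to\infty$ and $\ep\downarrow0$. \qed
\end{proof}

For part (ii) we split the rounds as in the analysis of IMED \cite{imed}, and use Lemma~\ref{lem_app} of the Appendix.

\begin{proof}[of Theorem \ref{thm_stable}(ii)]
Let arm $1$ be optimal. Fix $\mu'\in(\mu_i,\mu^*)$ and $0<\rho<\dmind(\mo(F_i),\mu')$. Let $\tilde{\mo}_{j,t}$ and $\tilde\mu_{j,t}$ be the moment vector and the mean of the first $t$ displayed rewards of arm $j$. Put $d_{j,t}\equiv\dmind(\tilde{\mo}_{j,t},\mu')$. Let $\mathcal B$ be the set of rounds $m>K$ after which all displayed means are less than $\mu'$.

Consider a pull of arm $i$ other than the first two, and let $t$ be the count just before it. There is an earlier round $m>K$ at which $T_i(m)=t$ and $J_i(m)$ occurs. The function $\dmind$ is nondecreasing in its second argument. So either $m\in\mathcal B$, or $td_{i,t}\le\log m$. Hence
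\[
T_i(n)\le2+|\mathcal B|+\frac{\log n}\rho+\#\{t:d_{i,t}<\rho\}.
\]
The vector $\tilde{\mo}_{i,t}$ is within $\beta/t$ of the true empirical moments. By Lemma~\ref{lem_app}(iii) and Hoeffding's inequality, the last term has finite expectation.

Next consider the rounds $m\in\mathcal B$ with $T_1(m)=t$. They exist only if $\tilde\mu_{1,t}<\mu'$. If such a round satisfies $m\ge te^{td_{1,t}}$, then $J_1(m)$ occurs, and arm $1$ is pulled within the next $2K$ rounds. Therefore
\begin{equation}
|\mathcal B|\le\sum_{t\ge1}\mathbf 1\{\tilde\mu_{1,t}<\mu'\}\big(te^{td_{1,t}}+2K\big). \label{sumB}
\end{equation}
Put $\sigma=\mu'/\mu^*<1$. By Lemma~\ref{lem_app}(iii) and (i),
\[
d_{1,t}\le\dmin(\hat F_{1,t},\mu')+\ep_t\le\sigma\dmin(\hat F_{1,t},\mu^*)+\ep_t
\]
for deterministic numbers $\ep_t\to0$. H\"older's inequality and Lemma~\ref{lem_app}(iv) now give
\[
\E\big[\mathbf 1\{\tilde\mu_{1,t}<\mu'\}e^{td_{1,t}}\big]\le e^{t\ep_t}\,(t+1)^\sigma\,\Pr[\hat\mu_{1,t}<\mu'+\beta/t]^{1-\sigma}.
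\]
The last probability decays exponentially in $t$. So \eqref{sumB} has finite expectation, and $\E[T_i(n)]\le\rho^{-1}\log n+\lo(1)$. Finally let $\rho\uparrow\dmind(\mo(F_i),\mu')$ and $\mu'\uparrow\mu^*$, using Lemma~\ref{lem_app}(ii). \qed
\end{proof}

\section{Conclusion}\label{sec_concl}
We showed that the pull counts and empirical means suffice for the bound of Burnetas and Katehakis, with one extra bit needed exactly when there are two arms. Hence the bound of DMED-M is not the best for policies based on empirical moments. It is the best for those that tolerate errors of order $1/t$ in the moments.

Our results are asymptotic. The constant terms in the analysis of BE are very large, and BE-M also needs a very long initialization. We make no claim about their performance over practical horizons. We have also not determined the best coefficients for two-armed policies with no extra bit. Theorem~\ref{thm_two} shows only that these policies cannot attain \eqref{opt} on all instances.

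\appendix
\section{Properties of $\dmin$ and $\dmind$}
We collect here the elementary facts used for Theorem~\ref{thm_stable}(ii). Part (iv) is a known consequence of the theory of universal portfolios \cite{portfolio}. Let $\mathcal M\equiv\{\mo(F):F\in\mf\}$, which is a compact convex subset of $\mathbb R^d$ with nonempty interior.

\begin{lemma}\label{lem_app}
Let $0<\mu\le1$.
\begin{itemize}
\item[\rm(i)] $\dmin(F,\sigma\mu)\le\sigma\dmin(F,\mu)$ for $0<\sigma<1$.
\item[\rm(ii)] If $\E_F[X]<\mu$, then $\dmind(\mo(F),\mu)>0$, and $\dmind(\mo(F),\mu')\to\dmind(\mo(F),\mu)$ as $\mu'\uparrow\mu$.
\item[\rm(iii)] If $\mu<1$, then $\dmind(\cdot,\mu)$ is uniformly continuous on $\mathcal M$.
\item[\rm(iv)] If $\hat F_t$ is the empirical distribution of $t$ independent samples from a distribution in $\mf$ with mean $\mu$, then $\E[\exp(t\dmin(\hat F_t,\mu))]\le t+1$.
\end{itemize}
\end{lemma}
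\begin{proof}
(i) If $G$ has mean at least $\mu$, then $\sigma G+(1-\sigma)F$ has mean at least $\sigma\mu$. The claim follows from convexity of the divergence.

(ii) By data processing, $\dmind(\mo(F),\mu')$ is at least the divergence between the Bernoulli distributions with means $\E_F[X]$ and $\mu'$, whenever $\mu'>\E_F[X]$. This proves positivity, and it proves the limit for $\mu=1$. For $\mu<1$, mixing an alternative with the point mass at $1$ shows that, for all $H\in\mf$,
\[
\dmin(H,\mu')\le\dmin(H,\mu)\le\dmin(H,\mu')+\log\frac{1-\mu'}{1-\mu} .
\]

(iii) By Prop.~\ref{prop_dual}, $\dmin(\cdot,\mu)$ is bounded and convex. So $\dmind(\cdot,\mu)$ is bounded and convex, and hence continuous in the interior of $\mathcal M$.

Let $\mo$ be a boundary point. A supporting hyperplane gives a nonzero polynomial of degree at most $d$ that is nonnegative on $[0,1]$ and has mean zero under every $F$ with $\mo(F)=\mo$. Such an $F$ is supported on the at most $d$ roots of the polynomial, and its weights are determined by $\mo$. Thus $F$ is unique. By weak compactness of $\mf$, any distributions whose moments tend to $\mo$ converge weakly to $F$. Prop.~\ref{prop_dual} gives continuity at $\mo$, and compactness of $\mathcal M$ gives uniformity.

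(iv) The case $\mu=1$ is trivial. Otherwise put $z_s=(1-X_s)/(1-\mu)$, and let $e_j$ be the $j$-th elementary symmetric polynomial in $z_1,\dots,z_t$. Then $\E[e_j]=\binom tj$. For every $\lambda\in[0,1]$,
\[
\prod_{s=1}^t(1-\lambda+\lambda z_s)=\sum_{j=0}^t\lambda^j(1-\lambda)^{t-j}e_j\le\sum_{j=0}^t\binom tj^{-1}e_j .
\]
By Prop.~\ref{prop_dual}, the maximum of the left-hand side over $\lambda$ is $\exp(t\dmin(\hat F_t,\mu))$. The right-hand side has expectation $t+1$. \qed
\end{proof}

\end{document}
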